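# Dispersive deformations of the Toda chain on ℝ and twisted discrete systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem to the dispersionless limit is solved for the infinite-field Toda chain attached to a vector field $X\partial_x$ with simple zeros. All homogeneous dispersive deformations with commuting flows are classified, to all orders and with arbitrary smooth coefficients. No Lax representation, Hamiltonian structure or $\star$-product is assumed. If $X$ has no zeros, the discrete chain is the only deformation, up to the size of the step. Each zero contributes two formal parameters. One is the multiplier of a fixed point. The other gives new hierarchies, which do not come from any grain structure.

## 1 Introduction

Lattice soliton systems and their $q$-analogues were brought into one scheme by Błaszak, Gürses, Silindir and Szablikowski [1]. A vector field $X(x)\partial_x$ generates a grain structure on $\mathbb R$, with the shift $E=\exp(\hbar X\partial_x)$. A Lax operator built from this shift gives a bi-Hamiltonian chain. For $X=1$ it is the Toda chain [2], and for $X=x$ it is the $q$-Toda chain. As $\hbar\to0$ the first flow becomes

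$$(u_i)_t=X\,[(u_{i+1})_x+i\,u_i(u_0)_x],\qquad i\ge0 .$$

The inverse problem is treated in [1] by a one-parameter family of $\star$-products, following [3], and the resulting chains are shown to be gauge equivalent. Whether other deformations exist is left open. The later papers [4, 5] extend the construction to time scales.

Uniqueness of dispersive deformations has been studied in other settings. With finitely many fields, deformations of semisimple bi-Hamiltonian structures are classified by central invariants [6, 7]. In $2+1$ dimensions, dispersive terms within a given ansatz have been recovered from hydrodynamic reductions, to finite order [8, 9]. The closest all-order results known to us are the reconstruction theorems of Buryak, Rossi and Zvonkine for KP [10] and of Rossi for 2D Toda [11]. They take part of the dispersive equations as input. All these works concern translation invariant equations, so zeros of $X$ do not occur in them.

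The goal of this work is to find all dispersive deformations of the above chain, assuming only that the flows commute and keep their scaling weights. The answer is Theorem 3.4. It shows that the grain structures of [1] exhaust these deformations exactly when $X$ has no zeros, and it describes all the others. Already the $q$-Toda chain has deformations outside the scheme of [1].

Our tools are the symbolic method (see [12]) and the analysis of wave resonances due to Zakharov and Schulman [13]. Lemma 2.3 is an induction on polynomial degree of the kind used in [11]. The new hierarchies use skew polynomials [14], as do the $\Delta$-operators of [4], but with a twist that depends on a dynamical field.

In Section 2 we define deformations and their symbols. In Section 3 we construct the twisted chains and state the classification. Section 4 solves the inverse problem between consecutive zeros of $X$, and Section 5 joins the local solutions. We end with comments on the hypotheses.

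## 2 Deformations of the dispersionless chain

Let $X$ be a smooth real function on $\mathbb R$ whose zeros $x_j$ are simple, and put $D=X\partial_x$. An *interval* will mean a component of $\{X\neq0\}$. On an interval we use $y=\int dx/X$, so that $D=\partial_y$.

Let $\mathcal C$ be the algebra of polynomials in the $u_i$ and their $x$-derivatives, with coefficients in $C^\infty(\mathbb R,\mathbb C)$. The field $u_i$ and its derivatives have *weight* $i+1$. A *vector field* is a derivation of $\mathcal C$ that is linear over functions of $x$ and commutes with $\partial_x$. The dispersionless hierarchy of [1] consists of the commuting vector fields $\partial_n$, $n\ge1$, given by

$$\partial_nL=\tfrac1n\{(L^n)_{\ge0},L\},\qquad L=p+\sum_{i\ge0}u_ip^{-i},\qquad \{f,g\}=p(f_pDg-g_pDf).\tag{2.1}$$

The flow $\partial_n$ raises weight by $n$.

**Definition 2.1.** A *deformation* is a commuting family $\tilde\partial_n=\partial_n+\sum_{s\ge1}\hbar^sZ_n^{[s]}$, where the $Z_n^{[s]}$ are vector fields of weight $n$. Two deformations are *equivalent* if they are related by a Miura transformation $u_i\mapsto u_i+\sum_{s\ge1}\hbar^sF_{i,s}$, with $F_{i,s}\in\mathcal C$ of weight $i+1$, and by rescalings $\tilde\partial_n\mapsto c_n\tilde\partial_n$ with $c_n\in1+\hbar\mathbb C[[\hbar]]$. A deformation is *dispersive* if on no interval is it equivalent to one whose linearization at $u=0$ is of first order.

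The number of derivatives in $Z_n^{[s]}$ is not restricted. By Taylor's formula, formal diffeomorphisms $x\mapsto x+O(\hbar)$ are Miura transformations.

Write the inverse of $\zeta=L(p)$ as $p=\zeta-\sum_{j\ge0} r_j\zeta^{-j}$. Then $v:=r_0=u_0$, and $r_n=\frac1n\operatorname{res}L^n$ is $u_n$ plus nonlinear terms. We use the $r_j$ as coordinates. The $p^0$ term of (2.1) and the identity $\partial_1p=pD(p+v)$ give

$$\partial_nv=Dr_n,\qquad \partial_1r_j=Dr_{j+1}-\sum_{a=0}^{j-1}r_aDr_{j-a}.\tag{2.2}$$

For a vector field $Y$ put $Y^i=Y(r_i)$ and $\delta Y=([\partial_n,Y])_{n\ge1}$. If $Y$ has weight zero, the Miura transformation $\exp(\hbar^sY)$ adds $\delta Y$ to the $\hbar^s$ term of a deformation. A family $Z=(Z_n)$ is *closed* if $[\partial_n,Z_m]=[\partial_m,Z_n]$. The first term in which two deformations differ is closed.

For $Y$ of weight zero we have $Y^0=bv$, where $b$ is a differential operator. Put

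$$G(Z)=DZ_2^0-\partial_1Z_1^0-DZ_1^1-D(vZ_1^0).$$

Substitution of (2.2) gives

$$(\delta Y)^0_n=\partial_nY^0-DY^n,\tag{2.3}$$

$$G(\delta Y)=[D,b]Dr_2+bD(vDr_1)-D(Dr_1\cdot bv+v\cdot bDr_1).\tag{2.4}$$

We now pass to symbols. Let the coefficients lie in a space $M$ on which $\mu=d/dy$ acts. To a monomial $c\,D^{s_1}r_{i_1}\cdots D^{s_m}r_{i_m}$ of *degree* $m$ we assign $c\prod_a k_a^{s_a}z_a^{i_a}$, summed over all permutations of the pairs $(k_a,z_a)$. Put $k=\sum k_a$. Then $D$ acts as $k+\mu$, and the linear part of $\partial_n$ acts as $\Omega_n=\sum k_az_a^n$.

A vector field is a sequence of symbols. Let $(SY)^i=Y^{i+1}$. On terms of lowest degree, $\delta$ acts by the commuting operators

$$\Delta_n=\Omega_n-DS^n .$$

For $n\ge2$ define

$$P_n=D\Omega_n-\Omega_1\Omega_{n-1},\qquad g_n(Z)=DZ_n-\Omega_1Z_{n-1}-DS^{n-1}Z_1 .$$

Then $g_n(\Delta Y)=P_nY$. Hence, if $Z$ is *$\Delta$-closed*, meaning $\Delta_nZ_l=\Delta_lZ_n$, then

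$$\Delta_lg_n=P_nZ_l,\qquad P_2g_n=P_ng_2.\tag{2.5}$$

Moreover $P_n=\bar P_n+\mu\Omega_n$, where

$$\bar P_n=\sum_{a<b}k_ak_b(z_a-z_b)(z_a^{n-1}-z_b^{n-1}).$$

**Lemma 2.2.** *Let $f,f'\in\mathbb C[\mu,k_a,z_a]$ have leading forms in $k_1,\dots,k_m$ that do not contain $\mu$. Then $f$ is injective on $M[k_a,z_a]$. If the leading forms are coprime and $fa'=f'a$, then $a$ is divisible by $f$.*

**Proof.** For the leading forms both statements follow by choosing a basis of $M$. In the second statement this gives $b$ such that $a-fb$ and $a'-f'b$ have lower degree in the $k_a$. Induction on that degree completes the proof. □

**Lemma 2.3.** *Let $Z$ be closed and without linear terms, and suppose that $g_2^0$ vanishes on its quadratic part. Then $Z=\delta Y$, where $Y$ has no linear terms and $Y^0=0$.*

**Proof.** The part of $Z$ of lowest degree $m$ is $\Delta$-closed. We first show that $g_2^0=0$ for it when $m\ge3$.

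As a quadratic form in the $k_a$, $\bar P_2$ has rank three, and its coefficients have no common factor. So it is irreducible. It does not divide $\bar P_3$, because the quotient would equal $z_a+z_b$ for every pair $a<b$. By (2.5) and Lemma 2.2, $P_2$ divides $g_2^0$. But $g_2^0$ has weight three, so its degree in the $z_a$ is $3-m$. Hence it vanishes.

For any $m\ge2$, (2.5) gives $Dg_2^{i+1}=\Omega_1g_2^i-P_2Z_1^i$. Since $k$ and $\bar P_2$ are coprime, induction on $i$ gives $g_2=P_2Y$ with $Y^0=0$. Then $P_2(Z_n-\Delta_nY)=0$, so subtracting $\delta Y$ raises the lowest degree. Each $Y^i$ has degree at most $i+1$, so repeating this step gives a finite sum in every component. □

## 3 Twisted discrete chains

Put $\lambda_j=X'(x_j)$. Near $x_j$ the function

$$\xi_j=(x-x_j)\exp\int_{x_j}^x\Big(\frac{\lambda_j}{X}-\frac1{x-x_j}\Big)dx$$

is a smooth coordinate, and $D=\lambda_j\xi_j\partial_{\xi_j}$. Fix smooth functions $\chi_j$, equal to $1$ near $x_j$, with disjoint supports inside these coordinate neighbourhoods. For $\nu_j,\beta_j\in\hbar\mathbb C[[\hbar]]$ and a formal variable $\varepsilon$, put

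$$X_\nu=X\Big(1+\sum_j\nu_j\chi_j\Big),\qquad E=\exp(\varepsilon X_\nu\partial_x),\qquad \mathcal F=\sum_j\beta_j\chi_j\big(\xi_j^{-1}-\partial_{\xi_j}\big).$$

In the algebra of shift operators with $\mathcal Ef=(Ef)\mathcal E$, the equations

$$\tilde\partial_nL=\frac1{n\varepsilon}[(L^n)_{\ge0},L],\qquad L=\mathcal E+\sum_{i\ge0}u_i\mathcal E^{-i},\tag{3.1}$$

define commuting flows [1, Section 3].

**Definition 3.1.** The *twisted chain* is the hierarchy (3.1) written in the fields $w_i$ defined by

$$L=\mathcal T+\frac12\sum_{i\ge0}(w_i\mathcal T^{-i}+\mathcal T^{-i}w_i),\qquad \mathcal T=\mathcal E-\varphi,\qquad\varphi=\mathcal Fw_0 .$$

This change of fields is triangular and starts with $u_0=(1-\mathcal F)w_0$. It is invertible on every interval, but it has poles at the $x_j$. These poles cancel in the equations of motion.

**Proposition 3.2.** *The flows of the twisted chain have smooth coefficients on all of $\mathbb R$. They are power series in $\hbar$ and $\varepsilon^2$.*

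**Proof.** We have

$$\mathcal Tf=(Ef)\mathcal T+\varphi\,(Ef-f).$$

For smooth $f$, the difference $Ef-f$ is divisible by $\varepsilon X$, and $X\varphi$ is smooth. So the Laurent series in $\mathcal T^{-1}$ with smooth coefficients form an algebra $\mathfrak g$, which is commutative modulo $\varepsilon$. The projection onto nonnegative powers is the same for $\mathcal T$ and for $\mathcal E$. Hence the right-hand side of (3.1) belongs to $\mathfrak g$.

That side equals $[L,(L^n)_{<0}]/(n\varepsilon)$. Its leading coefficient is $C=(E-1)\rho/(n\varepsilon)$, where $\rho$ is the coefficient of $\mathcal T^{-1}$ in $L^n$. Thus $C$ is divisible by $X$. The terms of order zero in (3.1) give $(1-\mathcal F)\tilde\partial_nw_0=C$.

The operator $\mathcal F$ preserves divisibility by $X$, because $(\xi^{-1}-\partial_\xi)(\xi f)=-\xi\partial_\xi f$. Therefore $\tilde\partial_nw_0=\sum_l\mathcal F^lC$ and $\tilde\partial_n\mathcal T=-\mathcal F\tilde\partial_nw_0$ are smooth. It follows that $\tilde\partial_n\mathcal T^{-i}\in\mathfrak g$, and (3.1) gives smooth $\tilde\partial_nw_i$ one after another.

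Finally, there is an anti-isomorphism between the algebras with parameters $\varepsilon$ and $-\varepsilon$ that fixes $\mathcal E$ and the coefficients. It fixes $\mathcal T$, $L$ and $(L^n)_{\ge0}$, and it reverses commutators. So the flows are even in $\varepsilon$. □

Substituting $\varepsilon^2=e\in\hbar\mathbb C[[\hbar]]$ and renaming $w_i$ as $u_i$, we obtain a deformation $\mathcal H(e,\nu,\beta)$. The Toda chain of [1] is equivalent to $\mathcal H(\hbar^2,0,0)$.

**Example 3.3.** Take $X=x$, $\chi=1$, $\nu=0$ and $q=\exp\varepsilon$. Writing $L=\mathcal T+\sum a_i\mathcal T^{-i}$, the first flow begins with

$$\varepsilon(1+\beta\partial_x)\frac{(a_0)_t}{x}=\frac{a_1(qx)-a_1(x)}{x},$$

$$\varepsilon(a_1)_t=a_2(qx)-a_2(x)+a_1(x)\big(a_0(x)-a_0(x/q)\big)+\beta\,(a_0-xa_0')\,\frac{a_1(qx)-a_1(x)}{x}.$$

For $\beta=0$ this is the $q$-Toda chain.

We can now state the main result.

**Theorem 3.4.** *Let all zeros of $X$ be simple.*

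*(i) Every dispersive deformation of (2.1) is equivalent to some $\mathcal H(e,\nu,\beta)$ with $e=a\hbar^m$, $a\ne0$, $m\ge1$. All these deformations are dispersive.*

*(ii) Two of them, $\mathcal H(e,\nu,\beta)$ and $\mathcal H(e',\nu',\beta')$, are equivalent if and only if $e'=e$, $\nu'=\nu$, and there is $\tau\in\hbar\mathbb C[[\hbar]]$ such that*

$$\beta_j'=\beta_j\exp\big(\tau\lambda_j(1+\nu_j)\big)\quad\text{for all }j.$$

## 4 The inverse problem between the zeros

In this section we work on one interval $I$. For $e=\varepsilon^2\in\hbar\mathbb C[[\hbar]]$ put

$$\omega_n(k)=\frac2{n\varepsilon}\sinh\frac{n\varepsilon k}2=k+\frac{en^2k^3}{24}+\cdots .$$

After the linear substitution $u_i\mapsto\cosh(i\varepsilon D/2)u_i$, the chain $\mathcal H(e,0,0)$ has the linear part

$$\tilde\partial_nr_i=\omega_n(D)r_{i+n}+\cdots .\tag{4.1}$$

The operators of Section 2 have deformed versions. With $f_n=D/\omega_n(D)$, set

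$$\tilde\Omega_n=\sum_a\omega_n(k_a)z_a^n,\qquad\tilde\Delta_n=\tilde\Omega_n-\omega_n(D)S^n,$$

$$\tilde P_n=Df_n\tilde\Omega_n-f_1f_{n-1}\tilde\Omega_1\tilde\Omega_{n-1},\qquad \tilde g_n(Z)=Df_nZ_n-f_1f_{n-1}\tilde\Omega_1Z_{n-1}-Df_1S^{n-1}Z_1 .$$

Again $\tilde g_n(\tilde\Delta Y)=\tilde P_nY$, so (2.5) holds with tildes.

Let $\hat P_n$ be $\tilde P_n$ at $\mu=0$. It vanishes wherever there is a $z$ with $\tilde\Omega_l=z^l\omega_l(k)$ for all $l$. In degree two this happens at $k_1=0$, at $k_2=0$, and on the resonances $z_1=\exp(\pm\varepsilon k/2)z_2$. For the upper sign the sum $\tilde\Omega_l$ telescopes, with

$$z=z_1\exp(-\varepsilon k_2/2)=z_2\exp(\varepsilon k_1/2).\tag{4.2}$$

So $\hat P_n$ is divisible by $k_1k_2\big(z_1^2-2\cosh(\varepsilon k/2)z_1z_2+z_2^2\big)$, and for $n=2$ the quotient is a unit. Hence in degree two $\hat P_n=\tilde q_n\hat P_2$, where $\tilde q_n$ has polynomial coefficients and reduces at $\hbar=0$ to

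$$q_n=\frac{z_1^{n-1}-z_2^{n-1}}{z_1-z_2}.$$

For a polynomial $\theta$ write

$$F[\theta]=\theta(k_1)+\theta(k_2)-\theta(k),\qquad H[\theta]=k_2\theta(k_1)-k_1\theta(k_2).$$

Let $Y_\theta$ be the vector field $r_i\mapsto\theta(D)r_i$. Then $\delta Y_\theta$ has no linear terms, and (2.4) gives

$$g_2^0(\delta Y_\theta)=-k\Omega_1F[\theta].\tag{4.3}$$

**Proposition 4.1.** *On $I$, every deformation is equivalent to one with constant coefficients and linear part (4.1), for some $e$.*

**Proof.** Assume that this holds modulo $\hbar^s$, and let $M=C^\infty(I)$. We normalize the term of order $\hbar^s$ in four steps.

*Step 1: linear terms.* At order $\hbar^s$ the linear part deviates from (4.1) by terms $a_{n,i}(D)r_{i+n}$, with $a_{n,i}\in M[k]$. This family is $\Delta$-closed. Omitting powers of $z$, we have $(\Delta_nb)_i=kb_i-Db_{i+n}$ and $P_2=\mu k$. We claim that, after adding some $\Delta b$,

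$$a_{n,i}=\alpha_i-\alpha_{i+n}+\theta_n(k),\tag{4.4}$$

where $\alpha_0\in M$, $\alpha_i\in\mathbb C$ for $i\ge1$, $\theta_n\in\mathbb C[k]$ and $\theta_1=\theta_2=0$.

Since $\mu$ is onto, we can write $g_2^0=\mu kb_0+\mu\alpha_0$. Subtracting $\Delta(b_0,0,\dots)$, and setting aside the closed family $\alpha_0\delta_{i0}$, we get $g_2^0=0$.

Suppose that $g_2^i=D(a_{2,i}-a_{1,i+1})-ka_{1,i}$ vanishes. Divide $a_{1,i}$ by $D$, with remainder $a\in M$. Then $ka$ is divisible by $k+\mu$, so $\mu a=0$. A choice of $b_{i+1}$ makes $a_{1,i}=a$, and (2.5) then gives $g_2^{i+1}=0$.

By induction all $a_{1,i}$ are constants and $g_2=0$. Now (2.5) gives $\mu a_{n,i}=0$. Choose the $\alpha_i$ to account for $a_{1,i}$. The remainder is independent of $i$ by closedness, and it vanishes for $n=2$ because $g_2=0$. This proves (4.4).

*Step 2: an identity for the quadratic terms.* Let $\tilde Q_n$ be the quadratic symbols of the flows, and $Q_n$ their values at $\hbar=0$. By (2.2), $Q_n^0=0$ and $g_2^0(Q)=k\Omega_1$. So $Q_n=\Delta_nB$ for rational symbols $B$ with

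$$B^0=k\Omega_1/\bar P_2,\qquad B^n=\Omega_nB^0/k .$$

Put $Y^i=\alpha_iD^{-1}r_i$ and $\Delta^\theta_n=\theta_n(k_1)z_1^n+\theta_n(k_2)z_2^n-\theta_n(k)S^n$. Then

$$Q'_n=\tilde Q_n-\hbar^s(\delta Y)_n^{\rm quad}-\hbar^s\Delta_n^\theta B$$

is $\tilde\Delta$-closed modulo $\hbar^{s+1}$. Indeed, subtracting $\delta Y$ removes the $\alpha_i$ from (4.4). The $\theta_n$ contribute $\hbar^s(\Delta^\theta_nQ_l-\Delta^\theta_lQ_n)$ to the commutator of two flows, and the last term of $Q'$ accounts for this.

The use of $D^{-1}$ is legitimate. For $Y^i=\alpha_i\kappa(D)r_i$ the identities used are linear in $\kappa(k_1)$, $\kappa(k_2)$ and $\kappa(k)$. They hold for all polynomials $\kappa$, and so also for $\kappa=1/k$.

Below order $\hbar^s$ all coefficients are constant. Thus (2.5) shows that $\tilde g_n^0(Q')-\tilde q_n\tilde g_2^0(Q')$ is $O(\hbar^s)$. Let $h_n$ be its $\hbar^s$ coefficient, and let $N$ be the $\hbar^s$ coefficient of $\tilde g_2^0(Q')$. The symbol $N$ is linear in $z_1,z_2$. At order $\hbar^s$, (2.5) reads

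$$P_2h_n=(\Omega_n-q_n\Omega_2)\,\mu N.\tag{4.5}$$

Put $\Theta_n=\theta_n(k_1)z_1^n+\theta_n(k_2)z_2^n-\theta_n(k)\Omega_n/k$. Modulo polynomial symbols,

$$N\equiv-g_2^0(\delta Y),\qquad h_n\equiv-(g_n^0-q_ng_2^0)(\delta Y)-(k\Theta_n-\Omega_1\Theta_{n-1})B^0,\tag{4.6}$$

where $g_n^0$ is applied to the quadratic part. By (2.2), $g_n^0(\delta Y)$ has at most simple poles, at $k_1=0$ and $k_2=0$, and

$$\operatorname*{res}_{k_1=0}g_n^0(\delta Y)=-k_2(k_2+\mu)\sum_{a=0}^{n-2}\alpha_az_1^az_2^{n-1-a}.\tag{4.7}$$

*Step 3: solving the identity.* Note that $\Omega_3-q_3\Omega_2=-z_1z_2\Omega_1$, which is coprime to $\bar P_2$. Apply $k_1k_2\mu$ to (4.5) with $n=3$. By Lemma 2.2, $P_2$ divides $k_1k_2\mu^2N$, which is linear in $z_1,z_2$. Hence $\mu^2N=0$, and then $\mu h_n=0$ for all $n$. So $P_2$ may be replaced by $\bar P_2$ in (4.5).

The left-hand side of (4.5) is now regular at $k_1=0$, and therefore so is $\mu N$. By (4.7), $\alpha_0$ is constant. Thus $\mu N$ is a polynomial with constant coefficients.

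Next put $z_1=1+k_2t$ and $z_2=1-k_1t$, and compute modulo $t^2$. We have $\bar P_2\equiv0$, $\Omega_n\equiv k$, and

$$q_n\equiv n-1+\tbinom{n-1}2(k_2-k_1)t,\qquad\Theta_n\equiv F[\theta_n]+ntH[\theta_n].$$

Write $\mu N=k^2(A+Ct)$. Then (4.5) and (4.6) give $\Theta_n-\Theta_{n-1}\equiv(q_n-1)(A+Ct)$. Summing from $n=3$, we find

$$F[\theta_n]=\tbinom{n-1}2A,\qquad nH[\theta_n]=\tbinom{n-1}2C+\tbinom n3(k_2-k_1)A .$$

The first equation says that $A=F[\theta_3]$ and that $\theta_n-\binom{n-1}2\theta_3$ is a multiple of $k$. Since $H[k]=0$, the second becomes $nH[\theta_3]=C+\frac n3(k_2-k_1)A$ for all $n\ge3$. Hence

$$C=0,\qquad 3H[\theta_3]=(k_2-k_1)F[\theta_3].$$

The last equation is homogeneous. It fails for $\theta_3=1$ and holds for $\theta_3=k$. For $\theta_3=k^d$ with $d\ge2$, the coefficient of $k_1^dk_2$ gives $d=3$. Consequently, for some constants $a$ and $\dot c_n$,

$$\theta_n=\tbinom{n-1}2ak^3+\dot c_nk,\qquad \mu N=k\Omega_1F[ak^3].$$

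Both $\mu N$ and $\Theta_n$ therefore vanish at $k_1=0$. By (4.5) and (4.6), $(g_n^0-q_ng_2^0)(\delta Y)$ has no pole there. Now (4.7) gives

$$\sum_{a=0}^{n-2}\alpha_az_1^az_2^{n-1-a}=\alpha_0z_2q_n .$$

So all $\alpha_i$ are equal, and they drop out of (4.4).

*Step 4: normalization.* Add $\delta(yY_{ak^3})$ to the $\hbar^s$ term. By (4.3) this makes $\mu N=0$. It also replaces $\theta_n$ by

$$\theta_n-ak^3=\tfrac12a(n^2-3n)k^3+\dot c_nk .$$

The three terms on the right are removed by a change of $e$, by $\Delta b$ with $b_i$ proportional to $ik^2$, and by rescaling the flows. None of these changes affects $\mu N$.

Let $Z$ be the resulting $\hbar^s$ term. The lower terms have constant coefficients, so $\mu Z$ is closed. It has no linear part, and $g_2^0(\mu Z)=\mu N=0$. By Lemma 2.3, $\mu Z=\delta Y'$ with $Y'$ free of linear terms. Subtracting $\delta(\mu^{-1}Y')$ makes the coefficients of $Z$ constant and completes the induction. □

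**Proposition 4.2.** *If $e\ne0$, a deformation with constant coefficients and linear part (4.1) is equivalent to $\mathcal H(e,0,0)$.*

**Proof.** The expression

$$\Gamma_n=Df_n\tilde\partial_nv-f_1f_{n-1}\tilde\partial_1\tilde\partial_{n-1}v$$

has no linear terms, and its quadratic symbol is $\tilde g_n^0(\tilde Q)$. For $n=2$ denote this symbol by $\gamma(k_1,z_1;k_2,z_2)$. It is linear in $z_1,z_2$ and equals $k\Omega_1$ at $\hbar=0$. Let $\gamma_0$ be the same symbol for $\mathcal H(e,0,0)$, taken in the form (4.1).

Define $A(k_1,k_2)$ as the value of $\gamma/\gamma_0$ at $z_1=\exp(\varepsilon k/2)z_2$. Put $k_{ab}=k_a+k_b$. We claim that

$$A(k_1,k_2)A(k_{12},k_3)=A(k_2,k_3)A(k_1,k_{23}).\tag{4.8}$$

Work over $\mathbb K=\mathbb C(k_1,k_2,k_3)((\hbar^{1/2}))$. Take $\eta_1,\eta_2,\eta_3$ with

$$\eta_a^2=0,\qquad D\eta_a=k_a\eta_a,\qquad\tilde\partial_n\eta_a=\omega_n(k_a)z_a^n\eta_a .$$

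There is a three-wave solution $r_i=\sum_JU_J^i\prod_{a\in J}\eta_a$, with $J$ running over the nonempty subsets of $\{1,2,3\}$ and $U_a^i=z_a^i$. Indeed, for $|J|\ge2$ the equations prescribe $\tilde\Delta_nU_J$. The prescribed family is $\tilde\Delta$-closed because the flows commute, so (2.5) solves for $U_J$ after division by $\hat P_2$.

In particular $U^0_{ab}=\gamma(k_a,z_a;k_b,z_b)/\hat P_2$. Modulo $\mathbb K[z_a,z_b]$, the first flow gives $U^i_{ab}\equiv z_{ab}^iU^0_{ab}$, where $z_{ab}=\tilde\Omega_1/\omega_1(k_{ab})$. Evaluating $\Gamma_2$ on the solution, we obtain

$$\hat P_2U^0_{123}=\sum_{\rm cyclic}\gamma(k_{12},z_{12};k_3,z_3)\,U^0_{12}+\text{a polynomial in }z_1,z_2,z_3.\tag{4.9}$$

The right-hand side has at most simple poles, on the six lines $z_a=\exp(\pm\varepsilon k_{ab}/2)z_b$ of the projective plane. These lines are distinct because $\varepsilon\ne0$. Using $\Gamma_3$, we see that the same holds for $\hat P_3U^0_{123}$. In degree three $\hat P_2$ and $\hat P_3$ are coprime over $\mathbb K$, since $\bar P_2$ and $\bar P_3$ are coprime. So $U^0_{123}$ itself has at most simple poles, on those lines only.

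In the chart $z_3=1$, consider the point where

$$l=z_1-\exp(\varepsilon k_{12}/2)z_2,\qquad l'=z_2-\exp(\varepsilon k_{23}/2)z_3$$

both vanish. No other of the six lines passes through it. The sums $\tilde\Omega_n$ telescope there, so $\hat P_2$ vanishes. By (4.2), at this point $z_{12}/z_3=z_1/z_{23}=\exp(\varepsilon(k_1+k_2+k_3)/2)$.

Multiply (4.9) by $ll'$ and take the terms of first order in $l,l'$. We find that

$$\rho\,A(k_1,k_2)A(k_{12},k_3)\,l'+\rho'A(k_2,k_3)A(k_1,k_{23})\,l$$

is proportional to $d\hat P_2$, where $\rho,\rho'\neq0$ depend only on $\gamma_0$. The same holds for $\mathcal H(e,0,0)$, for which $A=1$. This proves (4.8).

Each coefficient $a(k_1,k_2)$ of the series $\log A$ satisfies the additive form of (4.8). It is rational, with poles at most at $k_{12}=0$. No other term in that identity can have this pole, so $a$ is a polynomial.

Differentiating the identity in $k_3$ at $k_3=0$ gives $\partial_{k_2}a=b(k_{12})-b(k_2)$ for a polynomial $b$. So, up to some $F[\theta]$, $a$ depends only on $k_1$. The identity then forces it to be constant. Thus $a=F[\theta]$ for some polynomial $\theta$.

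In particular $A$ is symmetric, so it equals $\gamma/\gamma_0$ on both resonances. Since $\gamma$ and $\gamma_0$ are linear forms, $\gamma=A\gamma_0$. Therefore $A$ contains only integer powers of $\hbar$, and

$$A=h(k_1)h(k_2)/h(k_{12}),\qquad h\in1+\hbar\mathbb C[k][[\hbar]].$$

The Miura transformation $r_i\mapsto h(D)r_i$ preserves (4.1) and makes $\gamma=\gamma_0$.

The first term in which the two deformations now differ satisfies the hypotheses of Lemma 2.3, with $M=\mathbb C$. The Miura transformation that removes it fixes $v$ and has the identity as its linear part. So it preserves (4.1) and $\gamma$, and the step can be repeated at every order. □

If $e=0$, then (4.1) is of first order. Hence on each interval a dispersive deformation is equivalent to $\mathcal H(e,0,0)$ with some $e\ne0$.

Conversely, these chains are dispersive. For a linear part $\tilde\partial_nr_i=\Lambda_{n,i}r_{i+n}$, consider the pseudo-differential operators

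$$T_n=\Lambda_{n,0}(\Lambda_{1,0}\cdots\Lambda_{1,n-1})^{-1}.$$

An equivalence conjugates them simultaneously and multiplies them by constants. For (4.1) we have $T_3-T_2^2=e/12$. For a first-order system $T_2$ and $T_3$ have negative order, so no such relation with $e\ne0$ is possible.

Finally we determine the equivalences between the chains $\mathcal H(e,0,0)$. There are three obvious *moves*:

$$y\mapsto y+\tau,\qquad y\mapsto\kappa y,\qquad u_i\mapsto\varkappa^{i+1}u_i,$$

where $\tau,\kappa-1,\varkappa-1\in\hbar\mathbb C[[\hbar]]$. They change only the normalization of the flows, except that the second also multiplies $e$ by $\kappa^{\pm2}$. Their generators are

$$V_1u_i=Du_i,\qquad V_2u_i=yDu_i,\qquad V_3u_i=(i+1)u_i,$$

with $\delta V_1=0$, $\delta V_2=-(\partial_n)$ and $\delta V_3=-(n\partial_n)$. Let $Z^\star$ be the derivative of $\mathcal H(e,0,0)$ in $e$ at $e=0$.

**Lemma 4.3.** *Let $Y$ have weight zero, and let $\delta Y+\dot eZ^\star+(\dot c_n\partial_n)=0$ on an open connected subset of $I$, with constants $\dot e$ and $\dot c_n$. Then $\dot e=0$ and $Y\in\langle V_1,V_2,V_3\rangle$. If $\delta Y=0$, then $Y\in\mathbb CV_1$.*

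**Proof.** The linear terms give $kb_i-Db_{i+n}=m_n$ for some $b_i$, where $m_n=-\dot en^2k^3/24-\dot c_nk$. So $m_{n+1}-m_n=D(b_{i+n}-b_{i+n+1})$ for every $i\ge0$, and this difference does not depend on $n$. Hence $\dot e=0$ and $\dot c_n$ is affine in $n$. Subtracting multiples of $V_2$ and $V_3$, we may assume $\delta Y=0$.

The linear part of (2.4) shows that $Y^0=\theta(D)v$ with constant coefficients. The quadratic part gives $F[\theta]=0$, so $\theta$ is a multiple of $k$. After subtracting a multiple of $V_1$ we have $Y^0=0$, and (2.3) gives $Y=0$. □

Applying the lemma order by order, we see that every equivalence on $I$ between two chains $\mathcal H(e,0,0)$ and $\mathcal H(e',0,0)$ is a product of moves.

## 5 The inverse problem at the zeros

On each interval, $\mathcal H(e,\nu,\beta)$ is obtained from $\mathcal H(e,0,0)$ by a formal diffeomorphism and the change of fields of Definition 3.1. So the moves act on these chains too.

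Up to signs, changing $\nu_j$ and $\beta_j$ by $\hbar^s\dot\nu_j$ and $\hbar^s\dot\beta_j$ amounts on each interval to a Miura transformation whose leading term is $\hbar^s$ times

$$fV_1+\sum_j\dot\beta_jY_j,\qquad Df=\sum_j\dot\nu_j\chi_j,\qquad Y_j^0=\chi_j(\xi_j^{-1}-\partial_{\xi_j})v.\tag{5.1}$$

The vector field $Y_j$ has a pole at $x_j$, but $\delta Y_j$ is smooth by Proposition 3.2. The next lemma shows that no other singularities occur.

**Lemma 5.1.** *Let $x_j$ separate the intervals $I$ and $I'$, and let $Z$ be smooth near $x_j$. Suppose that $Y$ has weight zero, $Z=\delta Y$ on $I$, and $Z=\delta Y+\dot eZ^\star+(\dot c_n\partial_n)$ on $I'$. Then $\dot e=0$. After subtracting an element of $\langle V_1,V_2,V_3\rangle$ from $Y$ on $I'$, we have $Z=\delta Y$ on both intervals, and*

$$Y-a\log|\xi_j|\,V_1-a'Y_j$$

*is smooth near $x_j$ for some constants $a,a'$.*

**Proof.** Write $\xi=\xi_j$, $\lambda=\lambda_j$, and work in a small neighbourhood $J$ of $x_j$. Let $\mathbf 1'$ be the indicator function of $I'$. Put

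$$M_0=C^\infty(J)[\xi^{-1}],\qquad M_1=M_0\oplus\mathbb C\log|\xi|\oplus\mathbb C\mathbf 1'\oplus\mathbb C\mathbf 1'\log|\xi| .$$

Both spaces are stable under $\mu=\lambda\xi\partial_\xi$. If $\mu f\in M_0\oplus\mathbb C\mathbf 1'$, then $f\in M_1$.

The coefficients of $\delta Y$ lie in $M_0\oplus\mathbb C\mathbf 1'$. The linear part of (2.4) has the symbol $\mu kb$, so $Y^0$ has coefficients in $M_1$. So do all $Y^n$, by (2.3) and the injectivity of $D$ on symbols over $C^\infty(J\setminus\{x_j\})/M_1$.

Write $Y=Y'+\log|\xi|\,Y''+\mathbf 1'V$. Here $Y'$ has coefficients in $M_0$, $Y''$ has constant coefficients, and $V$ has coefficients in $\mathbb C+\mathbb C\log|\xi|$. Comparing coefficients gives

$$\delta Y''=0,\qquad\delta V+\dot eZ^\star+(\dot c_n\partial_n)=0 .$$

By Lemma 4.3, $\dot e=0$, $Y''=aV_1$ and $V\in\langle V_1,V_2,V_3\rangle$. We subtract $V$ on $I'$. Since $\delta(\log|\xi|\,V_1)=-(\lambda\partial_n)$ is smooth, $\delta Y'$ is smooth.

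It remains to find the poles of $Y'$. Let $Y'^0=bv$. The linear part of (2.4) shows that $[D,bD]$ is a smooth operator. Because

$$[D,\xi^{-l}\partial_\xi^s]=-\lambda(l+s)\,\xi^{-l}\partial_\xi^s,$$

the operator $bD$ is smooth. The quadratic part of (2.4) then shows that $D(Dr_1\cdot bv)$ is smooth. As $D$ preserves the order of a pole, $\xi b$ is smooth.

Thus $b=\xi^{-1}\sum_s a_s\partial_\xi^s$ plus a smooth operator, with constants $a_s$. Smoothness of $bD$ forces $a_s=0$ for $s\ge1$. So the zeroth component of $Y'-a_0Y_j$ is smooth, and by (2.3) all its components are smooth. □

**Proof of Theorem 3.4 (i).** We saw in Section 4 that the chains with $e\ne0$ are dispersive. Now let a dispersive deformation be given. On each interval $I$ it is equivalent to $\mathcal H(e_I,0,0)$ with $e_I\ne0$. Fix one interval $I_0$. By the second move we may assume that $e=e_{I_0}$ is a monomial. We rescale the given flows so that no further rescaling is needed on $I_0$.

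We prove the following statement by induction on $s$. After a global Miura transformation, there are $\nu,\beta$ such that on every interval $I$ the deformation is the image of $\mathcal H(e_I,\nu,\beta)$ under a rescaling $c_I$ and a Miura transformation $\Phi_I$, with

$$\Phi_I\equiv\mathrm{id},\qquad e_I\equiv e,\qquad c_I\equiv1\pmod{\hbar^s},$$

and with $e_{I_0}=e$, $c_{I_0}=1$. The case $s=1$ has just been arranged.

Assume the statement for $s$. The deformation differs from $\mathcal H(e,\nu,\beta)$ by $\hbar^sZ+\cdots$, where $Z$ is smooth on $\mathbb R$. On each interval

$$Z=\delta Y_I+\dot e_IZ^\star+(\dot c_{I,n}\partial_n),$$

and the last two terms vanish on $I_0$.

Proceed outwards from $I_0$, applying Lemma 5.1 at each zero. The corrections it requires are realized by moves of order $\hbar^s$ on the next interval. Afterwards all $\dot e_I$ and $\dot c_{I,n}$ vanish. The $Y_I$ form a vector field $Y$ whose only singularities are $a_j\log|\xi_j|\,V_1+a_j'Y_j$.

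In (5.1), choose the constants of integration successively so that $f-\dot\nu_j\lambda_j^{-1}\log|\xi_j|$ is smooth across every $x_j$. Then a suitable change of $\nu_j$ and $\beta_j$ at order $\hbar^s$ cancels all singularities of $Y$. The remaining smooth vector field is removed by a global Miura transformation. This proves the statement for $s+1$. The process converges in powers of $\hbar$. □

**Proof of Theorem 3.4 (ii).** Near $x_j$, the substitution $w_i(\xi_j)\mapsto w_i(g\xi_j)$ turns the twisted chain with parameter $\beta_j$ into the one with $\beta_j/g$.

On each interval, undo the twist $\beta$, apply the time-$(-\tau)$ flow of $X_\nu\partial_x$, and introduce the twist $\beta'$. If $\beta'$ is as in the theorem, then near $x_j$ this composition is the above substitution with $g=\exp(-\tau\lambda_j(1+\nu_j))$. It is therefore smooth on $\mathbb R$, which proves sufficiency.

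Conversely, let an equivalence be given. On each interval it comes from a product of moves. Since $e$ and $e'$ are monomials and $\kappa=1+O(\hbar)$, we get $\kappa=1$ and $e'=e$. So on $I$ the equivalence acts on $w_0$ by the operator

$$\varkappa_I\,(1-\mathcal F')^{-1}\sigma_I^*(1-\mathcal F),\tag{5.2}$$

where $\sigma_I$ is a formal diffeomorphism conjugating $X_\nu\partial_x$ to $X_{\nu'}\partial_x$. Near an endpoint $x_j$ we have $\sigma_I(\xi)=g_I\xi|\xi|^\rho$, where $\rho=0$ exactly when $\nu_j'=\nu_j$.

Let $I'$ be the other interval at $x_j$, and consider the four conditions

$$\rho=0,\qquad\varkappa_{I'}=\varkappa_I,\qquad g_{I'}=g_I,\qquad\beta_j'=\beta_j/g_I .$$

When they hold, (5.2) is smooth near $x_j$. Suppose that one of them first fails at order $\hbar^s$. Then the $\hbar^s$ term of (5.2) is a smooth operator plus a nontrivial combination of

$$\log|\xi|\,\xi\partial_\xi,\qquad\mathbf 1',\qquad\mathbf 1'\xi\partial_\xi,\qquad\xi^{-1}-\partial_\xi .$$

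No such combination is smooth, so all four conditions hold at every zero. Hence $\nu'=\nu$, and each $\sigma_I$ is a flow of $X_\nu\partial_x$. The equality $g_{I'}=g_I$ shows that its time is the same on all intervals. The last condition is then the stated relation between $\beta'$ and $\beta$. □

**Corollary 5.2.** *A dispersive deformation is equivalent to a chain (3.1) with a shift $E=\exp(\varepsilon\hat X\partial_x)$, for some $\hat X=X+O(\hbar)$, if and only if its normal form has $\beta=0$. Thus such chains exhaust the dispersive deformations exactly when $X$ has no zeros.*

Here (3.1) is taken in the symmetric ordering of Definition 3.1, so that only $\varepsilon^2$ occurs.

**Proof.** We must show that each such chain has a normal form with $\beta=0$. After rescaling $\hat X$ and the flows, we may take $\varepsilon^2$ to be a monomial. To conjugate $\hat X$ to some $X_\nu$, one has to solve at each order an equation

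$$Xf'-X'f=R-\sum_j\dot\nu_j\chi_jX$$

with a given smooth $R$. Near $x_j$ it takes the form $\lambda_j(\xi\partial_\xi-1)\hat f=\hat R$, which has a smooth solution exactly when $\partial_\xi\hat R(0)=0$. This determines $\dot\nu_j$. The local solutions can be matched successively along $\mathbb R$ by adding multiples of $X$. The corollary now follows from Theorem 3.4. □

## 6 Conclusions

We have determined all homogeneous dispersive deformations of the dispersionless Toda chain for a vector field with simple zeros. Between the zeros, commutativity alone forces the discrete chain of [1], and with it the Lax representation, the conserved quantities and the bi-Hamiltonian structure. The gauge equivalence of $\star$-products found in [1] is thus one instance of a general local uniqueness.

Globally, uniqueness fails at every zero. The parameter $\nu_j$ changes the multiplier $\exp(\varepsilon\lambda_j(1+\nu_j))$ of the fixed point $x_j$. The parameter $\beta_j$ leads outside the class of grain structures. For $N$ zeros and a fixed step there are $2N$ formal series, modulo the flow of the vector field.

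The assumption of simple zeros matters. Let $X=x^2$, and let $Y$ be any vector field of weight zero with constant coefficients and no derivatives. Then $\delta(x^{-1}Y)$ is smooth, and by Lemma 4.3 it is nontrivial for $Y\ne0$. So a double zero already carries an infinite-dimensional space of infinitesimal deformations.

All results here are formal in $\hbar$. We have not classified inhomogeneous deformations, deformations that are not dispersive, or deformations of the modified Toda chain of [1].

## References

[1] M. Błaszak, M. Gürses, B. Silindir and B. M. Szablikowski, *Integrable discrete systems on ℝ and related dispersionless systems*, arXiv:0707.1084.

[2] B. A. Kupershmidt, *Discrete Lax equations and differential-difference calculus*, Astérisque **123** (1985).

[3] M. Błaszak and B. M. Szablikowski, *From dispersionless to soliton systems via Weyl–Moyal-like deformations*, J. Phys. A **36** (2003) 12181–12203.

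[4] M. Błaszak, B. Silindir and B. M. Szablikowski, *R-matrix approach to integrable systems on time scales*, arXiv:0803.1439.

[5] B. M. Szablikowski, M. Błaszak and B. Silindir, *Bi-Hamiltonian structures for integrable systems on regular time scales*, arXiv:0810.0766.

[6] B. Dubrovin, S.-Q. Liu and Y. Zhang, *On Hamiltonian perturbations of hyperbolic systems of conservation laws I*, Comm. Pure Appl. Math. **59** (2006) 559–615.

[7] G. Carlet, H. Posthuma and S. Shadrin, *Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed*, arXiv:1501.04295.

[8] E. V. Ferapontov, A. Moro and V. S. Novikov, *Integrable equations in 2+1 dimensions: deformations of dispersionless limits*, arXiv:0903.3586.

[9] E. V. Ferapontov, V. S. Novikov and I. Roustemoglou, *Towards the classification of integrable differential-difference equations in 2+1 dimensions*, arXiv:1303.3430.

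[10] A. Buryak, P. Rossi and D. Zvonkine, *Moduli spaces of residueless meromorphic differentials and the KP hierarchy*, Geom. Topol. **28** (2024).

[11] P. Rossi, *The double ramification hierarchy of the relative projective line and the 2D-Toda hierarchy*, arXiv:2612.37202.

[12] A. V. Mikhailov and V. S. Novikov, *Perturbative symmetry approach*, J. Phys. A **35** (2002) 4775–4790.

[13] V. E. Zakharov and E. I. Schulman, *On additional motion invariants of classical Hamiltonian wave systems*, Physica D **29** (1988) 283–320.

[14] O. Ore, *Theory of non-commutative polynomials*, Ann. of Math. **34** (1933) 480–508.
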